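\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thmm}{Theorem}
\newtheorem{pp}[thmm]{Proposition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\mm}{V^{\natural}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\bc}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large\bf The 1-point functions of the Moonshine module:\\[1mm] a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dong and Mason proved that the 1-point functions of the Moonshine module are
the sums of level 1 modular forms of non-negative weight with no pole in the
upper half plane, at most a simple pole at infinity, and no constant term. We
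give a short proof by writing down vectors whose 1-point functions form a
basis of this space. The vectors are monomials in Heisenberg modes. No
representation theory of the Virasoro algebra is used, and the twisted sector
drops out by symmetry.
\end{abstract}

\section{Introduction}

The graded traces of a vertex operator algebra tend to be modular forms, and
it is natural to ask which forms occur. For the Moonshine module $\mm$ the
answer was found by Dong and Mason [DM]. Our purpose is to give a simpler
proof of their theorem.

We begin with the definitions. Let $V=\bigoplus V_n$ be a vertex operator
algebra of central charge $c$, with vertex operators
$Y(v,z)=\sum v(n)z^{-n-1}$. Put $o(v)=v(k-1)$ for $v\in V_k$ and extend
linearly. The {\em 1-point function} of $v$ on a $V$-module $W$ is
\begin{equation}\label{1.1}
Z_W(v)=\tr|_W\, o(v)\,q^{L(0)-c/24},\qquad q=e^{2\pi i\tau}.
\end{equation}
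We omit the subscript when $W=V=\mm$. Zhu [Z] defined a second vertex operator
algebra structure on $V$ by
\[
Y[v,z]=Y(e^{zL(0)}v,e^z-1)=\sum_{n\in\Z}v[n]z^{-n-1}.
\]
Its degree operator is denoted by $L[0]$, and its grading by
$V=\bigoplus V_{[k]}$.

Let $\cf$ be the span of the level 1 modular forms of integral weight $k\geq0$
that are holomorphic in the upper half plane and have an expansion
\begin{equation}\label{1.2}
a_{-1}q^{-1}+a_1q+a_2q^2+\cdots .
\end{equation}
As in [DM], the Eisenstein series are
\[
E_k=-\frac{B_k}{k!}+\frac{2}{(k-1)!}\sum_{n\geq1}\sigma_{k-1}(n)q^n
\qquad (k=2,4,6,\dots),
\]
so that $E_2=-\frac1{12}+O(q)$. With $\Delta=q\prod_{n\geq1}(1-q^n)^{24}$, the
products $E_4^rE_6^s\Delta$ $(r,s\geq0)$ form a basis of the cusp forms of
level 1 [S, Chapter VII].

\begin{thmm}[Dong--Mason]\label{t1}
We have $\{Z(v)\mid v\in\mm\}=\cf$.
\end{thmm}

That every $Z(v)$ lies in $\cf$ follows from Zhu's theorem, recalled in
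Section 2. The problem is the converse, which is proved in [DM] in three
steps. An induction over Virasoro descendants shows that the traces coming
from a highest weight vector of positive weight form an ideal. A second
induction shows that $Z(L[-2]^k\bc)$ has a pole. Finally $\Delta$ is realized
by a long calculation with the untwisted and twisted vertex operators of
$e^\lambda+e^{-\lambda}$. We replace all three steps by one two-term
recursion and two elementary lemmas.

Let $\Lambda$ be the Leech lattice, $\h=\C\otimes\Lambda$, and $M(1)$ the
Heisenberg vertex operator algebra of $\h$. For $\beta\in\Lambda$ write
$M_\beta$ for the $M(1)$-module $M(1)\otimes e^\beta$, and $Z_\beta$ for
$Z_{M_\beta}$. Thus
\begin{equation}\label{1.3}
Z_\beta(\bc)=q^{\ip\beta\beta/2}/\Delta .
\end{equation}
Set $c_n=(-1)^{n+1}n\binom{2n-1}{n-1}$, so that $c_1=1$, $c_2=-6$, $c_3=30$,
and set $(2m-1)!!=1\cdot3\cdots(2m-1)$, with $(-1)!!=1$. The recursion gives
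the following.

\begin{pp}\label{p2}
Let $\beta\in\Lambda$, $m\geq 0$ and $n\geq1$. Let $x\in\h$ and $w\in M(1)$
satisfy $x[j]w=0$ for all $j>0$.

{\rm(a)} If $\ip xx=0$, then
\[
Z_\beta(x[-1]^mw)=\ip x\beta^m\,Z_\beta(w).
\]

{\rm(b)} If $\ip xx=1$, and either $n\geq2$ or $\beta=0$, then
\[
Z_\beta(x[-n]^{2m}w)=(2m-1)!!\,(c_nE_{2n})^m\,Z_\beta(w).
\]
\end{pp}

The even part $M(1)^+$ of $M(1)$ is a subalgebra of $\mm$ with the same
conformal vector [FLM], and all our vectors will lie in it. To define them,
fix $\lambda_1,\lambda_2,\lambda_3\in\Lambda$ of the minimal norm
$\ip{\lambda_j}{\lambda_j}=4$ with
\[
\lambda_1+\lambda_2+\lambda_3=0 .
\]
In the usual coordinates [CS, Chapter 4, \S11] one may take
$8^{-1/2}(4,-4,0,0^{21})$ and the two vectors obtained from it by cycling the
first three entries. The $\pm\lambda_j$ are the vertices of a regular hexagon
in a plane $P\subset\R\otimes\Lambda$. Extend $\epsilon_1=\lambda_1/2$ to an
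orthonormal basis $\epsilon_1,\epsilon_2$ of $P$, and put
$h=\epsilon_1+i\epsilon_2$, so that $\ip hh=0$. Finally, choose orthonormal
vectors $a,b\in\R\otimes\Lambda$ perpendicular to $P$.

\begin{thmm}\label{t3}
For $r,s\geq0$ let
\[
v_{r,s}=h[-1]^{12}\,a[-2]^{2r}\,b[-3]^{2s}\,\bc\ \in\ M(1)^+\subset\mm .
\]
There is a constant $C>0$, independent of $r$ and $s$, such that
\begin{equation}\label{1.4}
Z(v_{r,s})=C\,(2r-1)!!\,(2s-1)!!\,(-6E_4)^r(30E_6)^s\,\Delta .
\end{equation}
\end{thmm}

This accounts for all cusp forms. The poles are supplied by the vectors
$a[-1]^{2m}\bc$, and the 1-point functions of the two families together form
a basis of $\cf$.

The closest earlier work is that of Dong, Mason and Nagatomo [DMN], to whom
Proposition \ref{p2} is essentially due (see also [MT]). They realized
monomials in Eisenstein series in $M(1)$ by products of $a[-1]$, $a[-2]$ and
$a[-3]$. They also used powers of isotropic vectors to realize theta series
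with harmonic coefficients in lattice theories. Hurley [H1] used spherical
harmonics to obtain highest weight vectors of $\mm$ with non-zero trace, and
we claim no novelty for the idea of obtaining $\Delta$ in this way. That idea
replaces the third step of [DM], but leaves the two inductions, which are used
again in [H2] for other holomorphic theories. Mason and Mertens [MM] and
Ampagouni [A] developed twisted versions of Zhu's recursion and computed the
1-point functions of all states of $V_L^+$ and of $\Z_2$-orbifolds of lattice
theories. Apart from the inequality $C>0$, formula (\ref{1.4}) can also be
extracted from [A]. It is also well known that some harmonic polynomial of
degree 12 has non-zero sum over the minimal vectors of $\Lambda$: they form a
spherical 11-design and are too few to form a 12-design [DGS].

The simplification here comes from combining the two kinds of vector of [DMN]
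in a single monomial. The factor $a[-2]^{2r}b[-3]^{2s}$ produces $E_4^rE_6^s$
directly, so no ideal has to be generated. The factor $h[-1]^{12}$ removes the
parts of $\mm$ on which a twisted recursion would be needed. Our choice of $h$
makes $C$ a sum of non-negative terms, so neither design theory nor a count of
vectors is required. We use only Zhu's general results, the construction of
$\mm$, and standard facts about $M(1)$, $\Lambda$ and modular forms. The
equivariant results of [DM] are not treated.

In Section 2 we state Zhu's results and prove Proposition \ref{p2}. Section 3
deals with the poles and deduces Theorem \ref{t1} from Theorem \ref{t3}, which
is proved in Section 4.

\section{Proof of Proposition \ref{p2}}

We need two results of Zhu, both of which also underlie [DM]. The first is
modular invariance ([Z, Section 5], [DLM]), in the case of $\mm$:
\begin{quote}
{\em If $v\in\mm_{[k]}$, then $Z(v)$ is holomorphic in the upper half plane
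and transforms under $SL(2,\Z)$ as a modular form of weight $k$.}
\end{quote}
Since $\mm=\C\bc\oplus\mm_2\oplus\mm_3\oplus\cdots$ and $c=24$, each $Z(v)$
has the shape (\ref{1.2}). Also $\mm_{[k]}=0$ for $k<0$. Hence $Z(v)\in\cf$
for every $v\in\mm$.

The second is the recursion formula. For any vertex operator algebra $V$, any
$V$-module $W$, any $u,v\in V$ and $n\geq1$, we have the identity of formal
series
\begin{equation}\label{2.1}
\begin{split}
Z_W(u[-n]v)={}&\delta_{n,1}\tr|_W\,o(u)o(v)\,q^{L(0)-c/24}\\
&+(-1)^{n+1}\sum_{k>n/2}\binom{2k-1}{n-1}E_{2k}\,Z_W(u[2k-n]v).
\end{split}
\end{equation}
See [Z, Propositions 4.3.5 and 4.3.6] for $n=1,2$, and
[DMN, Corollary 2.2.2] for the resulting formula for all $n$.

For $x,y\in\h=M(1)_1$, the square bracket modes on $M(1)$ satisfy the usual
relations [DMN, Section 3.1]:
\begin{equation}\label{2.2}
[x[j],y[l]]=j\ip xy\delta_{j+l,0},\qquad x[j]\bc=0\quad(j\geq0).
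\end{equation}
A monomial $x_1[-n_1]\cdots x_p[-n_p]\bc$ has $L[0]$-weight $n_1+\cdots+n_p$.
The mode $x[j]$ is a linear combination of the $x(l)$, with coefficients that
do not depend on $x$. So the natural action of an orthogonal map $g\in O(\h)$
on $M(1)$ is given by
\begin{equation}\label{2.3}
g\big(x_1[-n_1]\cdots x_p[-n_p]\bc\big)=(gx_1)[-n_1]\cdots(gx_p)[-n_p]\bc .
\end{equation}
Taking $g=-1$, we see that the monomials with $p$ even lie in $M(1)^+$. Their
$L[0]$-weights in $M(1)$ and in $\mm$ agree, because the conformal vectors
agree.

Now let $x$ and $w$ be as in Proposition \ref{p2}. For $j>0$ and $p\geq0$,
(\ref{2.2}) gives
\[
x[j]\,x[-n]^pw=\delta_{j,n}\,pn\ip xx\,x[-n]^{p-1}w,
\]
where a term with the factor $p=0$ is read as zero. Apply (\ref{2.1}) with
$W=M_\beta$, $u=x$ and $v=x[-n]^pw$. Only the term $k=n$ of the sum survives,
and $o(x)=x(0)$ acts on $M_\beta$ as the scalar $\ip x\beta$. Therefore
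\begin{equation}\label{2.4}
\begin{split}
Z_\beta(x[-n]^{p+1}w)={}&\delta_{n,1}\ip x\beta\,Z_\beta(x[-n]^pw)\\
&+p\ip xx\,c_nE_{2n}\,Z_\beta(x[-n]^{p-1}w).
\end{split}
\end{equation}
In case (a) the second term on the right vanishes, and in case (b) the first
does. Iterating (\ref{2.4}) proves both statements. \qed

\section{Trace functions with a pole}

\begin{prop}\label{p3.1}
For $m\geq0$ the vector $u_m=a[-1]^{2m}\bc$ lies in $\mm_{[2m]}$, and
\[
Z(u_m)=(2m-1)!!\,(-1/12)^m\,q^{-1}+O(q).
\]
\end{prop}

\begin{proof}
By Section 2, $u_m$ lies in $M(1)^+$ and has $L[0]$-weight $2m$. The weight
zero spaces of $\mm$ and $M(1)$ both equal $\C\bc\subset M(1)^+$. So $Z(u_m)$
and $Z_0(u_m)$ have the same coefficient of $q^{-1}$, namely the eigenvalue of
$o(u_m)$ on $\bc$. By Proposition \ref{p2}(b) and (\ref{1.3}),
\[
Z_0(u_m)=(2m-1)!!\,E_2^m/\Delta ,
\]
which gives the stated coefficient. The constant term of $Z(u_m)$ is zero
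since $\mm_1=0$.
\end{proof}

Theorem \ref{t1} now follows from Theorem \ref{t3}. Indeed, let $f\in\cf$ be a
non-zero form of a single weight. The weight is even, say $2m$. By Proposition
\ref{p3.1} we can subtract a multiple of $Z(u_m)$ from $f$ to remove its pole.
What remains is a form of weight $2m$ with no constant term, that is, a cusp
form. By Theorem \ref{t3} it is a linear combination of the $Z(v_{r,s})$. As
$Z$ is linear, every element of $\cf$ is a 1-point function. The opposite
inclusion was noted in Section 2.

\section{Proof of Theorem \ref{t3}}

We recall the description of $\mm$ in [FLM]. The lattice theory
$V_\Lambda=\bigoplus_{\beta\in\Lambda}M_\beta$ has an automorphism $t$ of
order 2 which acts on $M(1)=M_0$ as $-1\in O(\h)$ and interchanges $M_\beta$
and $M_{-\beta}$. Its fixed subalgebra is $V_\Lambda^+$. The twisted module is
$V_\Lambda^T=S(\hat\h[-1]^-)\otimes T$, where the first factor is the
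polynomial algebra on the modes $x(-n)$ with $x\in\h$ and
$n=\frac12,\frac32,\dots$, and $\dim T=2^{12}$. Let $(V_\Lambda^T)^+$ be the
part of odd polynomial degree. Then
\[
\mm=V_\Lambda^+\oplus(V_\Lambda^T)^+
\]
as a $V_\Lambda^+$-module.

For $\beta\neq0$, the map $u\mapsto u+tu$ is an isomorphism of
$M(1)^+$-modules from $M_\beta$ onto the $t$-fixed part of
$M_\beta\oplus M_{-\beta}$. Hence for $v\in M(1)^+$,
\begin{equation}\label{4.1}
Z(v)=Z_{M(1)^+}(v)+Z_{(V_\Lambda^T)^+}(v)
+\frac12\sum_{0\neq\beta\in\Lambda}Z_\beta(v).
\end{equation}

\begin{lem}\label{l4.1}
If $W=M(1)^+$ or $W=(V_\Lambda^T)^+$, then $Z_W(v_{r,s})=0$.
\end{lem}

\begin{proof}
The group $O(\h)$ acts on $M(1)$ and on $S(\hat\h[-1]^-)$, with
$g\,x(n)\,g^{-1}=(gx)(n)$. Let it act trivially on $T$. It then preserves $W$
and its grading. Moreover, on $W$ we have
\begin{equation}\label{4.2}
g\,o(v)\,g^{-1}=o(gv)\qquad(v\in M(1)^+,\ g\in O(\h)).
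\end{equation}
This is seen from the definition of the vertex operators
[FLM, Chapters 8 and 9]. On $M(1)$, the operator $Y(v,z)$ attached to a
monomial $v$ is a normally ordered product of derivatives of the fields
$x(z)$, and this rule is $O(\h)$-equivariant. On $V_\Lambda^T$ the same rule,
with half-integral modes, is applied to $e^{D_z}v$, where
\[
D_z=\sum_{m,n\geq0}d_{mn}\,z^{-m-n}\sum_{j=1}^{24}x_j(m)x_j(n)
\]
for certain constants $d_{mn}$ and any orthonormal basis $\{x_j\}$ of $\h$.
The inner sum does not depend on the basis, so $D_z$ commutes with $O(\h)$.
This proves (\ref{4.2}), and taking traces gives $Z_W(gv)=Z_W(v)$.

Now let $g$ rotate $P$ through the angle $\pi/12$ and fix $P^\perp$ pointwise.
Then $gh=e^{\pm\pi i/12}h$, $ga=a$ and $gb=b$. By (\ref{2.3}) we have
$gv_{r,s}=-v_{r,s}$, and so $Z_W(v_{r,s})=0$.
\end{proof}

The vectors $h,a,b$ are mutually orthogonal. By (\ref{2.2}), we may therefore
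apply Proposition \ref{p2} to the factors $h[-1]^{12}$, $a[-2]^{2r}$ and
$b[-3]^{2s}$ of $v_{r,s}$ in turn. Together with (\ref{1.3}), this gives
\[
Z_\beta(v_{r,s})=(2r-1)!!\,(2s-1)!!\,(-6E_4)^r(30E_6)^s\,
\frac{\ip h\beta^{12}q^{\ip\beta\beta/2}}{\Delta}.
\]
By (\ref{4.1}) and Lemma \ref{l4.1} it follows that
\begin{equation}\label{4.3}
Z(v_{r,s})=(2r-1)!!\,(2s-1)!!\,(-6E_4)^r(30E_6)^s\,Z(v_{0,0}),
\end{equation}
where, since $\Lambda$ has minimal norm 4,
\[
Z(v_{0,0})=\frac1{2\Delta}\sum_{\beta\neq0}\ip h\beta^{12}q^{\ip\beta\beta/2}
=Cq+O(q^2),
\qquad C=\frac12\sum_{\ip\beta\beta=4}\ip h\beta^{12}.
\]
As $v_{0,0}\in\mm_{[12]}$, Zhu's theorem shows that $Z(v_{0,0})$ is a cusp
form of weight 12. Thus $Z(v_{0,0})=C\Delta$, and (\ref{4.3}) becomes
(\ref{1.4}). It remains to see that $C>0$.

\begin{lem}\label{l4.2}
If $\beta\in\Lambda$ and $\ip\beta\beta=4$, then $\ip h\beta^{12}$ is real and
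non-negative.
\end{lem}

\begin{proof}
Identify $P$ with $\C$ by means of the basis $\epsilon_1,\epsilon_2$. Then
$\ip h\beta=\ip{\epsilon_1}\beta+i\ip{\epsilon_2}\beta$ is the orthogonal
projection $\beta'$ of $\beta$ to $P$, and the $\lambda_j$ have arguments $0$
and $\pm2\pi/3$. It is enough to show that $\beta'$ is parallel or
perpendicular to some $\lambda_j$, since $\beta'$ is then zero or has argument
a multiple of $\pi/6$.

This is clear if $\beta=\pm\lambda_j$ for some $j$. Otherwise the lattice
vectors $\beta\pm\lambda_j$ are non-zero, so they have norm at least 4. The
integers $n_j=\ip\beta{\lambda_j}$ therefore satisfy
\[
|n_j|\leq2,\qquad n_1+n_2+n_3=0 .
\]
If some $n_j$ is zero, then $\beta'$ is perpendicular to $\lambda_j$. If not,
two of them have the same sign, say $n_1$ and $n_2$. Then
$|n_1|+|n_2|=|n_3|\leq2$, which forces $n_1=n_2$. So $\beta'$ is perpendicular
to $\lambda_1-\lambda_2$, and hence parallel to $\lambda_3$.
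\end{proof}

Every term in the sum defining $C$ is thus non-negative, and the term for
$\beta=\lambda_1$ equals $2^{12}$. Hence $C>0$. This proves Theorem \ref{t3},
and with it Theorem \ref{t1}. \qed

\end{document}
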